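\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\fq{\mathbb{F}_q}
\def\fr{\mathbb{F}_r}
\def\K{\mathbb{K}}
\def\cA{\mathcal A}
\def\cX{\mathcal X}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Small complete arcs and caps from cuspidal cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Since the 1980s the smallest complete arcs of $PG(2,q)$ given by an algebraic construction have had size of order $q^{3/4}$, against a lower bound of order $q^{1/2}$. We close this gap in the exponent for fields with suitable subfields. For $q=r^m$ with $m\ge 3$ and $r\ge 2^{11m}$, two $\fr$-subspaces of $\fq$ define on a cuspidal cubic an arc which is completed by at most three points and has size at most $2q^{1/2+1/m}$, or $2q^{1/2+1/(2m)}$ if $m$ is odd. For $q$ odd and $m\ge4$, a variant gives explicit complete caps of size at most $2q^{(N-1)/2+3/(2m)}$ in $AG(N,q)$, $N\equiv 0\pmod 4$. In each characteristic $p$, the arcs have size $q^{1/2+o(1)}$ for $q=p^h$ and almost all $h$.
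\end{abstract}

\maketitle

\section{Introduction}

A \emph{cap} of an affine or projective space over the finite field $\fq$ is a point set meeting every line in at most two points. In a plane it is called an \emph{arc}. A cap is \emph{complete} when its secants cover the whole space. Complete caps of $PG(N,q)$ correspond to quasi-perfect linear codes of minimum distance $4$, and small caps give codes of low covering density.

Counting the points on the secants shows that a complete cap in dimension $N$ has at least about
\begin{equation}\label{lb}
\sqrt2\,q^{(N-1)/2}
\end{equation}
points. Explicit caps of this order are known for $q$ even and $N$ odd \cite{PS}, for $q$ an even square and $N\ge 4$ even \cite{BGMP}, and for $N\equiv1\pmod 4$ \cite{CCMP}. In the plane, Kim and Vu \cite{KV} came within a polylogarithmic factor of \eqref{lb} by a random process. Recently Schillewaert and Verstra\"ete \cite{SV} reduced the factor to $O(\sqrt{\log q})$ in every fixed dimension, with a deterministic polynomial-time algorithm. These methods give no formula for the points of the cap.

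Algebraic constructions have remained a power of $q$ behind. As far as we know, the record in $PG(2,q)$ is still Sz\H{o}nyi's $O(q^{3/4})$; see \cite{Sz85,Sz88,Sz89} and the account in \cite{Tables}. For $q$ odd and $N\equiv 0\pmod 4$, Giulietti \cite{Giu} showed how to lift a \emph{bicovering} arc to a complete cap of $AG(N,q)$. The resulting caps \cite{ABGP1,ABGP2,AG} have size of order $q^{N/2-1/8}$ at best.

These constructions use cosets of a subgroup of a plane cubic, an idea going back to Zirilli \cite{Zi}, and they share a limitation. For a subgroup of index $n$, the secants through a point off the cubic correspond to the rational points of a curve of genus about $n^2$. The Hasse--Weil bound produces such points only when $n$ is below $q^{1/4}$, whereas \eqref{lb} calls for $n$ close to $q^{1/2}$.

In this paper we show that suitable cosets of index $q^{1/2-o(1)}$ still cover the plane. Our main result is the following.

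\begin{theorem}\label{main}
Let $q=r^m$, where $r$ is a prime power, $m\ge3$ and $r\ge 2^{11m}$.
\begin{itemize}
\item[(i)] The arc $\cA$ of Section \ref{arcs}, with $d=1$, becomes a complete arc of $PG(2,q)$ after adding at most three points. Its size is then less than
$$
r^{\lfloor (m+1)/2\rfloor}+r^{\lceil (m+1)/2\rceil}.
$$
This is at most $2q^{\frac12+\frac1{2m}}$ for $m$ odd, and at most $2q^{\frac12+\frac1{m}}$ for $m$ even.
\item[(ii)] Let $q$ be odd and $m\ge4$. For every positive $N\equiv0\pmod4$, the arc $\cA$ with $d=2$ lifts to an explicit complete cap of $AG(N,q)$ of size less than
$$
\bigl(r^{\lfloor m/2\rfloor+1}+r^{\lceil m/2\rceil+1}\bigr)\,q^{\frac{N-2}{2}}.
$$
This is at most $2q^{\frac{N-1}2+\frac1{m}}$ for $m$ even, and at most $2q^{\frac{N-1}2+\frac3{2m}}$ for $m$ odd.
\end{itemize}
\end{theorem}

Cubes already give complete arcs of size $2q^{2/3}$, and as $m$ grows both exponents tend to the exponent in \eqref{lb}. The arcs are described by linear conditions alone. Their parameter set is a product set of the type introduced by Sz\H{o}nyi \cite{Sz88}, made from two $\fr$-subspaces of $\fq$.

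The new ingredient is the proof of completeness. We regard the secants through a point $P$ as the points of a variety over the subfield $\fr$. This variety has dimension $1$ or $2$, and its degree is bounded in terms of $m$. The line joining $P$ to the cusp is a limit of secants, and near the cusp the collinearity condition becomes linear. That line therefore gives a smooth $\fr$-rational point at infinity, for every $P$ off the cubic. The component through this point is absolutely irreducible and defined over $\fr$, so it has many rational points.

Theorem \ref{main} does not lower the upper bounds of \cite{SV}; its content is that the exponent of \eqref{lb} is reached by an algebraic construction. It says nothing about prime fields, and whether $PG(2,q)$ has complete arcs of size $O(\sqrt q)$ remains open.

\section{Preliminaries}

From now on $q=r^m$ is as in Theorem \ref{main}, $p$ is the characteristic, and $\K$ is the algebraic closure of $\fq$.

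\subsection{Complete caps from bicovering arcs}

Let $q$ be odd, and let $P,P_1,P_2$ be distinct collinear points of $AG(2,q)$, with coordinates $x,x_1,x_2$ in an affine frame of their line. The point $P$ is \emph{external} to $P_1P_2$ if $(x-x_1)(x-x_2)$ is a square, and \emph{internal} otherwise. If $P=\lambda P_1+\mu P_2$ with $\lambda+\mu=1$, this product equals $-\lambda\mu(x_1-x_2)^2$. An arc $A$ \emph{bicovers} a point $P\notin A$ if $P$ is external to one pair of points of $A$ and internal to another. The arc is \emph{bicovering} if it bicovers every point off $A$.

Let $N\equiv0\pmod4$ and $q'=q^{(N-2)/2}$, and identify $AG(N,q)$ with $\mathbb F_{q'}^2\times AG(2,q)$. Put
$$
C_A=\{(\alpha,\alpha^2,P)\mid \alpha\in\mathbb F_{q'},\ P\in A\}.
$$
The following lifting is due to Giulietti \cite{Giu}. We include a proof of the form that we use.

\begin{proposition}\label{lift}
If $A$ is bicovering, then $C_A$ is a complete cap. Suppose instead that $A$ bicovers every point off $A$ except one point $Z$, and that $Z$ is the midpoint of each pair of points of $A$ collinear with it. Then, for a non-square $\nu\in\fq$,
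$$
C_A\cup\{(\alpha,\alpha^2+\nu,Z)\mid\alpha\in\mathbb F_{q'}\}
$$
is a complete cap.
\end{proposition}

\begin{proof}
The degree of $\mathbb F_{q'}$ over $\fq$ is odd, so non-squares of $\fq$ remain non-squares in $\mathbb F_{q'}$. For $\lambda,\mu\in\fq^*$ with $\lambda+\mu=1$ we have
\begin{equation}\label{par}
\lambda(\alpha_1,\alpha_1^2)+\mu(\alpha_2,\alpha_2^2)=\bigl(\alpha,\ \alpha^2+\lambda\mu(\alpha_1-\alpha_2)^2\bigr),\qquad \alpha=\lambda\alpha_1+\mu\alpha_2.
\end{equation}
Hence $(\alpha,\beta)$ is such a combination exactly when $\lambda\mu(\beta-\alpha^2)$ is a square, possibly zero.

The projections to $AG(2,q)$ of three collinear points are all equal or all distinct. For three points of our set, \eqref{par} excludes the first case. In the second case the projections are $Z$ and two points of $A$. Then $\lambda=\mu=1/2$, and \eqref{par} makes $\nu$ a square. So the set is a cap.

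Take a point $(\alpha,\beta,P)$ outside it. If $P$ is bicovered, we can choose a secant of $A$ through $P$ for which $\lambda\mu(\beta-\alpha^2)$ is a square. If $P\in A$ or $P=Z$, we use two points of the cap lying over $P$. This is possible because $\lambda(1-\lambda)$ takes both non-zero square and non-square values on $\fq$ when $q>3$.
\end{proof}

\subsection{Varieties and rational points}

The degree of an affine variety is the sum of the degrees of its irreducible components over $\K$. It satisfies the B\'ezout inequality $\deg(V\cap V')\le\deg V\cdot\deg V'$; see \cite{He}. We use the following explicit Lang--Weil bound.

\begin{proposition}[{\cite[Lemma 2.1 and Theorem 7.1]{CM}}]\label{cm}
An affine variety $V$ defined over $\fr$, of dimension $n$ and degree $\delta$, has at most $\delta r^n$ points over $\fr$. If $V$ is absolutely irreducible, $n>0$ and $r>2(n+1)\delta^2$, then
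$$
\bigl|\#V(\fr)-r^n\bigr|\le(\delta-1)(\delta-2)r^{n-1/2}+5\delta^{13/3}r^{n-1}.
$$
\end{proposition}

\begin{corollary}\label{points}
Put $\Delta=m3^m$. Let $W$ be an absolutely irreducible affine variety defined over $\fr$, of dimension $1$ or $2$ and degree at most $\Delta$. Let $g$ be a polynomial over $\fr$ of degree at most $\Delta$ which does not vanish identically on $W$. Then $g\neq0$ at some $\fr$-rational point of $W$.
\end{corollary}

\begin{proof}
For $m\ge3$ we have $r\ge2^{11m}\ge16\Delta^{13/3}$. Let $n=\dim W$. By the B\'ezout inequality, $g$ vanishes at no more than $\Delta^2r^{n-1}$ rational points of $W$. The number of the other rational points is at least
$$
r^n\bigl(1-\Delta^2r^{-1/2}-6\Delta^{13/3}r^{-1}\bigr)\ge r^n\bigl(1-\tfrac14-\tfrac38\bigr)>0. \qedhere
$$
\end{proof}

\subsection{Restriction of scalars}

Write $\fq=\fr(\theta)$. For $z\in\fq$ put $z_j=z^{r^{j-1}}$, $j=1,\dots,m$. The elements $\theta_1,\dots,\theta_m$ are distinct and non-zero. The map $z\mapsto(z_1,\dots,z_m)$ identifies $\fq\otimes_{\fr}\K$ with the algebra $\K^m$. We view $\K^m$ as an affine space over $\fr$ whose rational points are the elements of $\fq$. Any polynomial map built from the algebra operations, constants in $\fq$ and $\fr$-linear maps of $\fq$ is then defined over $\fr$.

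The norm $\Nm(z)=z_1\cdots z_m$ is a form of degree $m$ over $\fr$. For $q$ odd, an element $z\in\fq^*$ is a square if and only if $\Nm(z)$ is a square in $\fr$.

For an affine $\fr$-subspace $L$ of $\fq$, we write $\bar L$ for its affine span in $\K^m$.

\begin{lemma}\label{trace}
If $L$ is a proper linear $\fr$-subspace of $\fq$, then there are $\zeta_1,\dots,\zeta_m\in\K$, all non-zero, such that $\sum_j\zeta_jz_j=0$ for every $z\in\bar L$.
\end{lemma}

\begin{proof}
Take the conjugates of a non-zero $\zeta\in\fq$ which is orthogonal to $L$ under the trace form.
\end{proof}

\section{A family of varieties defined over $\fr$}\label{family}

Let $d\in\{1,2\}$ with $m\ge d+2$. When $d=2$ we assume that $q$ is odd. Put $E=\fr$ if $d=1$, and $E=\fr+\fr\theta$ if $d=2$. Fix a decomposition into $\fr$-subspaces
$$
\fq=E\oplus M_1\oplus M_2,\qquad \dim M_1=k=\Bigl\lfloor\frac{m-d}2\Bigr\rfloor,
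$$
with projections $\pi_0,\pi_1,\pi_2$. Fix non-zero elements $c_1\in M_1$ and $c_2\in M_2$. When $d=1$ we also require $c_2-c_1=\theta$. For instance, one can take $M_1=\langle\theta^2,\dots,\theta^{k+1}\rangle$, $c_1=\theta^2$ and
$$
\begin{array}{lll}
M_2=\langle\theta^2+\theta,\ \theta^{k+2},\dots,\theta^{m-1}\rangle, & c_2=\theta^2+\theta, & \text{if } d=1,\\[2pt]
M_2=\langle\theta^{k+2},\dots,\theta^{m-1}\rangle, & c_2=\theta^{m-1}, & \text{if } d=2.
\end{array}
$$
Define $c=c_1+c_2$, $L_i=E\oplus M_i$, $R_i=c_i+E$ and
\begin{equation}\label{S}
S=(L_1\setminus R_1)\cup(L_2\setminus R_2).
\end{equation}

Throughout this section $P=(\xi,\eta)$ is a point of $AG(2,q)$ such that
$$
\kappa=\xi^3-c\xi^2-\eta\ne0 .
$$
For $(x,y)\in\bar L_1\times\bar L_2$ put
$$
u=\xi-x,\qquad v=\xi-y,\qquad w=\xi-c+x+y,\qquad \sigma=3\xi-c,
$$
so that $u+v+w=\sigma$. The variety which governs the secants through $P$ is
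\begin{equation}\label{VP}
V_P=\{(x,y)\in\bar L_1\times\bar L_2\mid uvw=\kappa\}.
\end{equation}
It is defined over $\fr$ by $m$ cubic equations in a space of dimension $m+d$, so $\deg V_P\le3^m$. We shall need rational points of $V_P$ outside the three affine subspaces
$$
B_1:\ x\in\bar R_1,\qquad B_2:\ y\in\bar R_2,\qquad B_3:\ x=y.
$$
Since $\pi_1(y)=\pi_2(x)=0$, for $i=1,2$ the subspace $B_i$ is given by
\begin{equation}\label{Bi}
\pi_i(w)=\pi_i(\xi).
\end{equation}

\subsection{A rational point at infinity}\label{infinity}

Let $e=-\pi_0(x)$. The map $(x,y)\mapsto(e,w)$ is an affine isomorphism from $\bar L_1\times\bar L_2$ onto $\bar E\times\K^m$, defined over $\fr$. In these coordinates
$$
u=e+\ell(w),\qquad\text{where}\quad \ell(w)=\xi-\pi_1(w-\xi+c).
$$
We let $e$ go to infinity. With scalar variables $\tau$ and $t$, write $e=e_0/\tau$, where $e_0=1$ if $d=1$ and $e_0=t+\theta$ if $d=2$. Put
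$$
\tilde u=\tau u=e_0+\tau\ell(w),\qquad \tilde v=\tau v=\tau(\sigma-w)-\tilde u .
$$
In the affine space with coordinates $(\tau,w)$ or $(\tau,t,w)$, let $\tilde V_P$ be given by
\begin{equation}\label{G}
G_j=w_j\tilde u_j\tilde v_j-\kappa_j\tau^2=0,\qquad j=1,\dots,m.
\end{equation}
It is defined over $\fr$, and its open part $\tau\ne0$ is isomorphic over $\fr$ to an open part of $V_P$. Let $Q\in\tilde V_P$ be the origin.

\begin{proposition}\label{component}
The point $Q$ is a smooth point of $\tilde V_P$. The component through $Q$ corresponds to an absolutely irreducible component $W$ of $V_P$, defined over $\fr$, of dimension $d$ and degree at most $3^m$.
\end{proposition}

\begin{proof}
At $Q$ the matrix $(\partial G_j/\partial w_i)$ is diagonal. Its entries are $-1$ if $d=1$, and $-\theta_j^2$ if $d=2$. So $\tilde V_P$ is smooth of dimension $d$ at $Q$, and $\tau$ is part of a system of local parameters. There is then a single component through $Q$ over $\K$, and it is not contained in $\tau=0$. Since $Q$ is rational, this component is fixed by the Frobenius map, so it is defined over $\fr$. The degree bound follows from $\deg V_P\le 3^m$.
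\end{proof}

We now treat the two values of $d$ separately.

\subsection{$d=1$}

Here $W$ is a curve, and $Q$ defines a place of $\K(W)$. At this place every $w_j$ has a zero, and every $u_j$ and $v_j$ has a pole.

\begin{proposition}\label{d1}
If $d=1$ and $\xi\notin S$, then $W$ is contained in none of $B_1,B_2,B_3$.
\end{proposition}

\begin{proof}
We have $x-y=\sigma-w-2u$. For $p$ odd, its coordinates have a pole at $Q$. For $p=2$ they are not constant, because $w_j=\kappa_j/(u_jv_j)$ is a non-zero function with a zero at $Q$. Hence $W\not\subset B_3$.

Suppose that $W\subset B_1$. Evaluating \eqref{Bi} at $Q$ gives $\pi_1(\xi)=0$. Thus $\xi\in L_2$, and $\xi\in R_2$ because $\xi\notin S$. Moreover $\pi_1(w)=0$, that is $w\in\bar L_2$, on all of $W$.

On $W$ we also have $u=\xi-x\in c_2-c_1+\bar E=\theta+\bar E$. So $u_j=\theta_j+f$ for a single function $f\in\K(W)$, which is not constant. Let $\gamma$ be a place at which $u_1$ vanishes. For $j\ne1$, the function $u_j$ takes the value $\theta_j-\theta_1\ne0$ at $\gamma$. Now use
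$$
v_j+w_j=\sigma_j-u_j,\qquad v_jw_j=\kappa_j/u_j .
$$
For $j\ne1$ the sum and the product are regular at $\gamma$, so $w_j$ is regular. For $j=1$ the sum is regular and the product has a pole, so $w_1$ has a pole. This contradicts the relation $\sum_j\zeta_jw_j=0$ which Lemma \ref{trace} provides for $L_2$.

The case $W\subset B_2$ is symmetric. There $\xi\in R_1$, $w\in\bar L_1$ and $v\in-\theta+\bar E$.
\end{proof}

\subsection{$d=2$}

Here $W$ is a surface. We find a curve at infinity on it, along which only the first of the $m$ equations is non-linear.

\begin{lemma}\label{curve}
The polynomial
$$
H_1(\rho,w_1)=w_1\bigl(\rho(\sigma_1-w_1)-1\bigr)-\kappa_1\rho^2
$$
is irreducible over $\K$. In the function field of the curve $H_1=0$, the function $w_1$ is neither a constant nor a square.
\end{lemma}

\begin{proof}
As a polynomial in $\rho$, we have $-H_1=\kappa_1\rho^2+w_1(w_1-\sigma_1)\rho+w_1$, which is Eisenstein at $w_1=0$. At the place $w_1=\infty$ of $\K(w_1)$ its coefficients have valuations $0,-2,-1$, so its roots have valuations $-2$ and $1$. This place therefore splits, and $w_1$ has a simple pole.
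\end{proof}

\begin{proposition}\label{d2}
If $d=2$, then $W$ is contained in none of $B_1,B_2,B_3$, and $\Nm(w)$ is not a square in $\K(W)$.
\end{proposition}

\begin{proof}
Introduce variables $\rho,s$ by
\begin{equation}\label{chart}
\tau=\rho s,\qquad t=s-\theta_1-\rho s\,\ell_1(w).
\end{equation}
Then $\tilde u_1=s$ and $G_1=s^2H_1(\rho,w_1)$. For $j\ne1$,
$$
\tilde u_j=s+\theta_j-\theta_1+\rho s\bigl(\ell_j(w)-\ell_1(w)\bigr).
$$
In the space with coordinates $(\rho,s,w)$, let $V'$ be given by $H_1=G_2=\dots=G_m=0$. The substitution \eqref{chart} is an isomorphism from the part $s\neq0$ of $V'$ onto the part $\tilde u_1\ne0$ of $\tilde V_P$. It sends $(0,\theta_1,0)$ to $Q$.

All the points $(0,s,0)$ lie on $V'$. At such a point the Jacobian matrix with respect to $w$ is diagonal, with entries $-1$ and $-(s+\theta_j-\theta_1)^2$ for $j\ne1$. So $V'$ is smooth of dimension $2$ at $(0,s,0)$ whenever $s\ne\theta_1-\theta_j$ for all $j\neq1$. These points form an irreducible curve in the smooth locus, hence they lie on a single component $W'$ of $V'$. They include $(0,\theta_1,0)$ and the origin. Therefore $\K(W')=\K(W)$, and $W'$ is the only component of $V'$ through the origin.

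Consider the curve
$$
D:\qquad s=0,\qquad w_2=\dots=w_m=0,\qquad H_1(\rho,w_1)=0 .
$$
It lies on $V'$, contains the origin, and is irreducible by Lemma \ref{curve}. So $D\subset W'$. As $D$ passes through a smooth point of $W'$, the local ring $\mathcal O$ of $W'$ along $D$ is a discrete valuation ring with residue field $\K(D)$.

Suppose that $W\subset B_i$ with $i\in\{1,2\}$. By \eqref{Bi}, $w-\xi\in\bar L_{3-i}$ on $W$. By Lemma \ref{trace}, a combination $\sum_j\zeta_jw_j$ with $\zeta_1\neq0$ is constant on $W'$. Then $w_1$ is constant on $D$, a contradiction. Also, $\rho u_1=1$, while $\rho v_1=\rho(\sigma_1-w_1)-1$ takes the value $-1$ at the origin. Since $p$ is odd, $W\not\subset B_3$.

Finally, \eqref{G} gives
$$
\Nm(w)=w_1\,\varepsilon\,\tau^{2(m-1)},\qquad \varepsilon=\prod_{j\ne1}\frac{\kappa_j}{\tilde u_j\tilde v_j}.
$$
On $D$ we have $\tilde u_j=-\tilde v_j=\theta_j-\theta_1$ for $j\ne1$. Thus $\varepsilon$ is a unit of $\mathcal O$ with constant residue. If $\Nm(w)$ were a square in $\K(W)$, then the unit $w_1\varepsilon$ would be a square in $\mathcal O$, and $w_1$ would be a square in $\K(D)$. This contradicts Lemma \ref{curve}.
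\end{proof}

\subsection{Some double covers of $W$}

\begin{proposition}\label{cover}
Let $d=2$ and $a\in\fr^*$. The variety
$$
W_a=\{(x,y,T)\in W\times\K\mid T^2=a\Nm(w)\}
$$
is an absolutely irreducible surface defined over $\fr$, of degree at most $m3^m$.
\end{proposition}

\begin{proof}
The function $\Nm(w)$ has no zero on $W$, because $uvw=\kappa$. So $W_a\to W$ is an unramified double cover, and each component of $W_a$ dominates $W$. The generic fibre is irreducible by Proposition \ref{d2}. The degree bound is the B\'ezout inequality.
\end{proof}

\section{Complete and bicovering arcs from cuspidal cubics}\label{arcs}

We keep the notation of Section \ref{family}. The cubic
$$
\cX:\quad Y=X^3-cX^2
$$
has a cusp at the ideal point $Y_\infty$ of the vertical lines. Its affine points are $P_x=(x,x^3-cx^2)$ with $x\in\fq$. For $x\ne y$, the line $P_xP_y$ has equation
\begin{equation}\label{line}
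Y=X^3-cX^2-(X-x)(X-y)(X-c+x+y);
\end{equation}
indeed the terms of degree $2$ and $3$ cancel. In particular, three distinct points $P_x,P_y,P_z$ are collinear exactly when $x+y+z=c$. With $S$ as in \eqref{S}, let
$$
\cA=\{P_x\mid x\in S\}.
$$
Since $L_1\cap L_2=E$, we have
\begin{equation}\label{size}
|\cA|=|L_1|+|L_2|-3r^d=r^{\lfloor (m+d)/2\rfloor}+r^{\lceil (m+d)/2\rceil}-3r^d .
\end{equation}

The next lemma is a translate of Sz\H{o}nyi's construction of maximal $3$-independent sets in a direct product \cite{Sz88}.

\begin{lemma}\label{indep}
No three elements of $S$, distinct or not, have sum $c$; hence $\cA$ is an arc. For each $\xi\in\fq\setminus S$ there are $x_0,y_0\in S$ with $x_0+y_0+\xi=c$.
\end{lemma}

\begin{proof}
Of three elements of $S$, two lie in the same $L_i$, say in $L_1$. If the sum is $c$, then the third element $z$ has $\pi_2(z)=c_2$. No element of $S$ has this property.

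Let $\xi\notin S$. If $\pi_1(\xi)$ and $\pi_2(\xi)$ are non-zero, take $x_0=c_1-\pi_1(\xi)\in L_1\setminus R_1$. Then $y_0=c-\xi-x_0$ lies in $L_2\setminus R_2$. Otherwise $\xi\in R_1\cup R_2$, say $\xi\in R_2$, and $c-\xi\in c_1+E$. Take any $x_0\in M_1\setminus\{0,c_1\}$. Then $x_0$ and $y_0=c-\xi-x_0$ both lie in $L_1\setminus R_1$.
\end{proof}

We first cover the points off the cubic.

\begin{proposition}\label{off}
Let $P=(\xi,\eta)\in AG(2,q)\setminus\cX$. If $d=1$ and $\xi\notin S$, then $P$ lies on a secant of $\cA$. If $d=2$, then $P$ is bicovered by $\cA$.
\end{proposition}

\begin{proof}
By Propositions \ref{d1} and \ref{d2}, for $i=1,2,3$ there is an affine function $g_i$ over $\fr$ which vanishes on $B_i$ but not identically on $W$. As $W$ is irreducible, $g=g_1g_2g_3$ does not vanish identically on $W$. By Proposition \ref{component} and Corollary \ref{points}, $W$ has a rational point $(x,y)$ with $g\ne0$. Then $x\in L_1\setminus R_1$, $y\in L_2\setminus R_2$ and $x\ne y$. Comparing \eqref{VP} with \eqref{line} shows that $P$ lies on $P_xP_y$.

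If $d=2$, we apply Corollary \ref{points} to $W_a$ instead, using Proposition \ref{cover}. We obtain such a pair $(x,y)$ with $a\Nm(w)$ a non-zero square in $\fr$. As $a\in\fr^*$ is arbitrary, $w$ can be made a square or a non-square in $\fq$. Since $(\xi-x)(\xi-y)=\kappa/w$, the point $P$ is bicovered.
\end{proof}

\begin{proposition}\label{on}
Let $\xi\in\fq\setminus S$. The point $P_\xi$ lies on a secant of $\cA$, unless $p=2$ and $\xi=c$. If $d=2$ and $3\xi\ne c$, then $P_\xi$ is bicovered by $\cA$.
\end{proposition}

\begin{proof}
Take $x_0,y_0$ as in Lemma \ref{indep}. For $e\in E$, the elements $x=x_0+e$ and $y=y_0-e$ lie in $S$, and $x+y+\xi=c$. If $p$ is odd, they coincide for at most one $e$. If $p=2$, they coincide only when $\xi=c$. This proves the first claim.

Let $d=2$, write $e=t_0+t_1\theta$, and put
$$
F(t_0,t_1)=\Nm\bigl((\xi-x)(\xi-y)\bigr).
$$
Over $\K$ this polynomial is the product of the $2m$ factors
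$$
(\xi-x_0)_j-(t_0+t_1\theta_j),\qquad(\xi-y_0)_j+(t_0+t_1\theta_j).
$$
Factors with different $j$ are not proportional. The two factors with the same $j$ have sum $(3\xi-c)_j\ne0$, so they are not proportional either. Thus $F$ is square-free, and for each $a\in\fr^*$ the surface $T^2=aF$ is absolutely irreducible of degree $2m$. Let $g$ be the product of $F$ and a non-zero affine function over $\fr$ which vanishes where $x=y$. Corollary \ref{points} now gives pairs $x\neq y$ for which $(\xi-x)(\xi-y)$ is a non-zero square, and pairs for which it is a non-square.
\end{proof}

\begin{theorem}\label{arcthm}
Let $d=1$. Put $\cA^*=\cA\cup\{Y_\infty\}$ if $p$ is odd, and $\cA^*=\cA\cup\{Y_\infty,P_c\}$ if $p=2$. Then $\cA^*$ is an arc of $PG(2,q)$ whose secants cover all affine points. Either it is complete, or it is completed by one further point of the line at infinity.
\end{theorem}

\begin{proof}
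A line through $Y_\infty$ contains at most one affine point of $\cX$. If $p=2$, then $c\notin S$, and $P_c$ is collinear with no two other points $P_x,P_y$, as this would need $x+y=0$. Hence $\cA^*$ is an arc.

A point $(\xi,\eta)$ with $\xi\in S$ lies on the secant $Y_\infty P_\xi$. Every other affine point off $\cA^*$ is covered by Proposition \ref{off} or \ref{on}. If some ideal point is not covered, we add it, and the line at infinity becomes a secant.
\end{proof}

\begin{theorem}\label{bicthm}
Let $d=2$. If $p=3$, then $\cA$ is a bicovering arc of $AG(2,q)$. If $p>3$, then $\cA$ bicovers every point off $\cA$ except $Z=P_{c/3}$, and $Z$ is the midpoint of each pair of points of $\cA$ collinear with it.
\end{theorem}

\begin{proof}
By Propositions \ref{off} and \ref{on}, only a point $P_\xi$ with $3\xi=c$ can fail to be bicovered. For $p=3$ there is no such point, because $c\ne0$. For $p>3$ we have $c/3\notin S$. If $Z$ lies on $P_xP_y$, then $x+y=2c/3$, so $Z$ is the midpoint.
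\end{proof}

\section{Conclusions}

Part (i) of Theorem \ref{main} follows from Theorem \ref{arcthm} and \eqref{size}. Part (ii) follows from Theorem \ref{bicthm}, Proposition \ref{lift} and \eqref{size}, since the lifted cap has at most $(|\cA|+1)q^{(N-2)/2}$ points.

In a fixed characteristic, $m$ can be taken to grow with $q$.

\begin{corollary}\label{asym}
Fix a prime $p$, and let $q=p^h$.
\begin{itemize}
\item[(i)] As $h\to\infty$ through a set of integers of density $1$, the construction gives complete arcs of $PG(2,q)$ of size $q^{1/2+o(1)}$. For $p$ odd it also gives complete caps of $AG(N,q)$ of size $q^{(N-1)/2+o(1)}$, uniformly in $N\equiv0\pmod4$.
\item[(ii)] For $h=11m^2$ with $m\ge3$, it gives complete arcs of size at most
$$
2\sqrt q\,\exp\sqrt{11\ln p\,\ln q}.
$$
\end{itemize}
\end{corollary}

\begin{proof}
If $m\ge3$ divides $h$ and $11m^2\le h$, then Theorem \ref{main} applies with $r=p^{h/m}$. Let $m(h)$ be the largest divisor of $h$ with $11m(h)^2\le h$. The integers with no prime factor in an interval $[B,B']$ have density $\prod_{B\le l\le B'}(1-1/l)$, the product being over primes. This tends to $0$ as $B'\to\infty$. So for each $B$ the integers $h$ with $m(h)<B$ have density $0$, and $m(h)\to\infty$ along a set of density $1$. This proves (i). In (ii) the size is at most $2r\sqrt q$, and $\ln r=\sqrt{11\ln p\,\ln q}$.
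\end{proof}

\subsection{Comparison with previous results}

For $q=r^m$ with $r\ge2^{11m}$, the table gives the exponent $\alpha$ of our complete arcs, which have size $O(q^\alpha)$. It also gives the exponent $\beta$ of our complete caps, which have size $O(q^{(N-1)/2+\beta})$. The last two columns show the earlier algebraic constructions \cite{Sz89,ABGP1,ABGP2} and the lower bound \eqref{lb}.
$$
\begin{array}{c|ccccccc|c|c}
m&3&4&5&6&7&8&\to\infty&\text{earlier}&\text{lower bound}\\ \hline
\alpha&2/3&3/4&3/5&2/3&4/7&5/8&\to1/2&3/4&1/2\\
\beta&-&1/4&3/10&1/6&3/14&1/8&\to0&3/8&0
\end{array}
$$

\subsubsection{$h$ fixed}
Let $q=p^h$ with $p\ge2^{11h}$, and take $r=p$. The exponent for arcs is below $3/4$ when $h=3$ and when $h\ge5$. The exponent for caps improves on \cite{ABGP1,ABGP2} for every $h\ge4$. Unlike in \cite{ABGP2}, no assumption on the factorization of $q-1$ is needed.

\subsubsection{$p$ fixed}
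By Corollary \ref{asym}, the exponent of \eqref{lb} is attained for almost all $h$, including in characteristic $3$ and, for arcs, in characteristic $2$. The method requires a proper subfield which is large compared with the degree of $\fq$ over it. It therefore gives nothing for $q=p$ or $q=p^2$, nor for $q=p^h$ with $h$ prime and $p<2^{11h}$.

\begin{thebibliography}{99}

\bibitem{ABGP1} N. Anbar, D. Bartoli, M. Giulietti and I. Platoni, Small complete caps from singular cubics, \emph{J. Combin. Des.} 22 (2014), 409--424.

\bibitem{ABGP2} N. Anbar, D. Bartoli, I. Platoni and M. Giulietti, Small complete caps from nodal cubics, arXiv preprint, 2013.

\bibitem{AG} N. Anbar and M. Giulietti, Bicovering arcs and small complete caps from elliptic curves, \emph{J. Algebraic Combin.} 38 (2013), 371--392.

\bibitem{Tables} D. Bartoli, A. A. Davydov, G. Faina, A. A. Kreshchuk, S. Marcugini and F. Pambianco, Tables, bounds and graphics of the smallest known sizes of complete arcs in the plane $PG(2,q)$ for all $q\le160001$ and sporadic $q$ in the interval $[160801\ldots430007]$, arXiv:1312.2155.

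\bibitem{BGMP} D. Bartoli, M. Giulietti, G. Marino and O. Polverino, Maximum scattered linear sets and complete caps in Galois spaces, \emph{Combinatorica} 38 (2018), 255--278.

\bibitem{CM} A. Cafure and G. Matera, Improved explicit estimates on the number of solutions of equations over a finite field, \emph{Finite Fields Appl.} 12 (2006), 155--185.

\bibitem{CCMP} A. Cossidente, B. Csajb\'ok, G. Marino and F. Pavese, Small complete caps in $PG(4n+1,q)$, arXiv:2105.14939.

\bibitem{Giu} M. Giulietti, Small complete caps in Galois affine spaces, \emph{J. Algebraic Combin.} 25 (2007), 149--168.

\bibitem{He} J. Heintz, Definability and fast quantifier elimination in algebraically closed fields, \emph{Theoret. Comput. Sci.} 24 (1983), 239--277.

\bibitem{KV} J. H. Kim and V. H. Vu, Small complete arcs in projective planes, \emph{Combinatorica} 23 (2003), 311--363.

\bibitem{PS} F. Pambianco and L. Storme, Small complete caps in spaces of even characteristic, \emph{J. Combin. Theory Ser. A} 75 (1996), 70--84.

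\bibitem{SV} J. Schillewaert and J. Verstra\"ete, Maximal independent sets in set systems, arXiv:2611.20167.

\bibitem{Sz85} T. Sz\H{o}nyi, Small complete arcs in Galois planes, \emph{Geom. Dedicata} 18 (1985), 161--172.

\bibitem{Sz88} T. Sz\H{o}nyi, Arcs in cubic curves and $3$-independent subsets of abelian groups, in: \emph{Combinatorics (Eger, 1987)}, Colloq. Math. Soc. J\'anos Bolyai 52, North-Holland, 1988, 499--508.

\bibitem{Sz89} T. Sz\H{o}nyi, Complete arcs in Galois planes: a survey, \emph{Quad. Sem. Geom. Comb. Univ. Roma ``La Sapienza''} 94 (1989).

\bibitem{Zi} F. Zirilli, Su una classe di $k$-archi di un piano di Galois, \emph{Atti Accad. Naz. Lincei Rend.} 54 (1973), 393--397.

\end{thebibliography}

\end{document}
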